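# Poincaré supergravities in 2+1 dimensions: classification, anti-de Sitter limits and a mass bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, for every $N$, the Chern-Simons Poincaré supergravities in 2+1 dimensions whose additional bosonic generators are Lorentz scalars, assuming that there are no spectator gauge fields. The $(p,q)$ theories of Howe, Izquierdo, Papadopoulos and Townsend are special cases. We then find a necessary and sufficient condition for a gauging to arise as a limit of anti-de Sitter supergravities. For the theories labelled by partitions of $N$, it holds only for $(p,q)$, $(3,1,q)$ and $(3,1,3,1)$. We also prove, under a local energy condition, a lower bound on the mass in terms of the non-abelian gauge holonomy. The bound applies to time-dependent data, and at non-zero mass it is saturated exactly when the initial surface carries a Killing spinor.

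## 1. Introduction

Pure supergravity in 2+1 dimensions is a Chern-Simons (CS) theory [1,2], so it is specified by a Lie superalgebra with an invariant non-degenerate inner product. Howe, Izquierdo, Papadopoulos and Townsend [3] showed that central charges can be added to the $N$-extended theory of Marcus and Schwarz [4] if each is paired with a generator that rotates the supercharges. They obtained in this way the $(p,q)$ Poincaré supergravities, in which the gravitini couple to $so(p)\oplus so(q)$ gauge fields. These theories are limits of anti-de Sitter (adS) supergravities, and they admit conical spacetimes with Killing spinors.

More examples have been found since. The $(p,q)$ theories were rederived by expansion of superalgebras in [5]. Flat limits of the other adS superalgebras listed in [6] were taken in [7,8]; in [8] one internal algebra acts diagonally on two equal sets of supercharges. Nor need the scalar charges be central. For $N=4$ the anticommutator can take the form

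$$\{Q^i_\alpha,Q^j_\beta\}\sim\delta^{ij}(\gamma^a)_{\alpha\beta}P_a+\nu\,\epsilon_{\alpha\beta}\epsilon^{ijkl}T_{kl},\tag{1.1}$$

where $T_{kl}$ generates $so(4)$ [9]. De Medeiros has related such non-central extensions to triple systems [10].

Our first purpose is to find the complete list of CS theories, under the assumptions stated in sections 2 and 3. The supercharges turn out to split into any number of blocks of type (1.1) and a remainder, on which an arbitrary algebra of rotations may be gauged. The main tools are the classification of Euclidean 3-algebras [11] and Bordemann's $T^*$-extensions [12].

Our second and main purpose is to decide which of these theories are limits of adS supergravities. It was remarked in [3] that a Poincaré theory exists for every partition of $N$, but an adS origin was found only for partitions into two parts. The limits in [3,7,8], and the bosonic contractions in [13], come from particular rescalings. We know of no earlier criterion that covers arbitrary limits.

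We shall find that the gauge algebra must contain the R-symmetry algebras of both adS factors, except that ideals of equal level may be identified diagonally. There is one exceptional mechanism, in which the parameter of $D(2,1;\alpha)$ varies with the cosmological constant. It produces either a block (1.1) or an $so(3)$ acting on four supercharges as $\mathbf 3+\mathbf 1$.

A third motivation comes from Killing spinors. In the $(2,0)$ theory, a cone of mass $M$ and charge $Q$ with even spin structure is supersymmetric when $M=2|Q|$. The Witten-Nester argument of [3] reproduced this equality but gave no inequality. Bounds have been discussed for $N=2$ solitons in [14], and derived from asymptotic symmetry algebras in [8,15]. We use instead the holonomy method by which Menotti and Seminara proved positivity of the uncharged mass [16]. It gives

$$M\ge 2\max_i Q_i\tag{1.2}$$

for any gauge algebra, where the $Q_i$ are the rotation angles of the gauge holonomy at infinity. It also gives the exact number of Killing spinors.

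The paper is arranged as follows. Section 2 reduces the Jacobi identities to one algebraic condition, which is solved in section 3. Section 4 treats the adS limits. Sections 5 and 6 deal with Killing spinors and the bound (1.2).

## 2. CS formulation

We work with real Lie superalgebras, so no factors of $i$ appear. Let $S=\mathbb R^2$ be the space of Majorana spinors, with symplectic form $\epsilon$. For $X,Y\in sl(2,\mathbb R)$ put $(X,Y)=\frac12\mathrm{tr}\,XY$, and define $s\circ t\in sl(2,\mathbb R)$ by $(X,s\circ t)=\epsilon(Xs,t)$. If $\epsilon(s,t)=1$, the non-zero products among $s\circ s$, $s\circ t$ and $t\circ t$ are

$$(s\circ t,s\circ t)=1,\qquad (s\circ s,t\circ t)=-2.\tag{2.1}$$

By a *theory with mass parameter $m\ge0$* we mean a finite-dimensional Lie superalgebra with an even, supersymmetric, invariant, non-degenerate inner product, subject to three conditions.

(i) The even part is the direct sum of an arbitrary Lie algebra $\mathfrak h$ and the algebra

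$$[M_X,M_Y]=M_{[X,Y]},\quad [M_X,P_Y]=P_{[X,Y]},\quad [P_X,P_Y]=m^2M_{[X,Y]}.$$

(ii) The odd part is $S\otimes V$ as a Lorentz representation, with $\dim V=N$. The translation term of $\{s\otimes v,t\otimes w\}$ is $g(v,w)P_{s\circ t}$, with $g$ positive definite.

(iii) $\langle M_X,P_Y\rangle=(X,Y)$. This normalises the Einstein term.

The theory is of Poincaré type if $m=0$ and of adS type if $m>0$.

Invariance makes $\mathfrak h$ orthogonal to $M$ and $P$, and gives

$$\langle M_X,M_Y\rangle=\lambda(X,Y),\quad \langle P_X,P_Y\rangle=m^2\lambda(X,Y),\quad\langle s\otimes v,t\otimes w\rangle=\epsilon(s,t)\,b(v,w).$$

Here $b$ is symmetric, and $\lambda^2m^2\ne1$ by non-degeneracy. By Lorentz covariance, $P_X$ acts on the odd part as $X\otimes n$ and $h\in\mathfrak h$ acts as $1\otimes\rho(h)$. The commutation relations require $n^2=m^2$ and $[n,\rho(h)]=0$.

Let $f(v,w)M_{s\circ t}$ be the Lorentz term of the anticommutator, so that $f$ is symmetric. Pairing the anticommutator with $M$ and with $P$ gives

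$$g+\lambda f=b,\qquad f+m^2\lambda g=b(n\,\cdot,\cdot).$$

The solution is $f=g(n\,\cdot,\cdot)$ and $b=g((1+\lambda n)\,\cdot,\cdot)$. Thus $n$ is symmetric with respect to the positive form $g$. If $m=0$ it vanishes. If $m>0$ then $V=V_+\oplus V_-$ orthogonally, with $n=\pm m$ on $V_\pm$. In both cases $\rho(\mathfrak h)\subset so(V)$.

We identify $\Lambda^2V$ with $so(V)$ so that the Euclidean product $x\cdot y=-\frac12\mathrm{tr}\,xy$ obeys $x\cdot(v\wedge w)=g(xv,w)$. Define $\rho^*:so(V)\to\mathfrak h$ and a symmetric operator $K$ on $so(V)$ by

$$\langle h,\rho^*x\rangle=\rho(h)\cdot x,\qquad K=\rho\rho^*.\tag{2.2}$$

Then

$$\langle\rho^*x,\rho^*y\rangle=x\cdot Ky,\qquad [h,\rho^*x]=\rho^*[\rho(h),x].\tag{2.3}$$

In particular $K$ commutes with the adjoint action of the *gauge algebra* $\mathfrak a=\rho(\mathfrak h)$, which contains the image of $K$. Invariance now fixes the anticommutator:

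$$\{s\otimes v,t\otimes w\}=g(v,w)P_{s\circ t}+g(nv,w)M_{s\circ t}+\epsilon(s,t)\,\rho^*\big((v+\lambda nv)\wedge w\big).\tag{2.4}$$

Conversely, the bracket (2.4) is covariant under the even part, because it is the transpose of the action of that part. The only remaining Jacobi identity is $[\{q,q\},q]=0$ for odd $q$. The derivative of the quartic $\langle\{q,q\},\{q,q\}\rangle$ in the direction $q'$ is $4\langle[\{q,q\},q],q'\rangle$, so this identity holds exactly when the quartic vanishes.

Write $q=s\otimes v+t\otimes w$ and use (2.1). For $m=0$ the condition is

$$(v\wedge w)\cdot K(v\wedge w)=0.\tag{2.5}$$

By polarisation, this says that $(v\wedge w)\cdot K(v'\wedge w')$ is totally antisymmetric. We then say that $K$ is a four-form.

For $m>0$ the condition is

$$y\cdot Ky=\sum_\pm\pm2m(1\pm\lambda m)|v_\pm\wedge w_\pm|^2,\qquad y=\sum_\pm(1\pm\lambda m)\,v_\pm\wedge w_\pm .$$

Separating the terms of different degree in $v_\pm,w_\pm$, we find

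$$K=\frac{2m}{1+\lambda m}R_+-\frac{2m}{1-\lambda m}R_- ,\tag{2.6}$$

where $R_\pm$ acts on $so(V_\pm)$ and is extended by zero, and $R_\pm-1$ is a four-form on $V_\pm$.

Thus *a theory is a choice of $\lambda$, a Lie algebra $\mathfrak h$ with invariant inner product, and an orthogonal representation $\rho$ satisfying (2.5) or (2.6)*. In the adS case $\rho$ must preserve $V_\pm$.

## 3. The general Poincaré theory

Let $m=0$. Then $K$ is a four-form invariant under every rotation $K(v\wedge w)$. This is the fundamental identity of a Euclidean 3-algebra. The theorem of Nagy, Papadopoulos, and Gauntlett and Gutowski [11] states that any such four-form is a linear combination of the volume forms of mutually orthogonal four-planes. Hence

$$V=V_0\oplus V_1\oplus\dots\oplus V_k,\qquad K=\sum_{a=1}^k\nu_a*_a,\qquad\nu_a>0,\tag{3.1}$$

where $\dim V_a=4$ and $*_a$ is the Hodge operator on $so(V_a)$ for a suitable orientation. We call $V_1,\dots,V_k$ the *blocks*.

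Any bosonic CS theory can be added to a supergravity theory as a spectator. To exclude spectators we call a theory *minimal* if every element of $\mathfrak h$ that commutes with the supercharges occurs in their anticommutator:

$$\ker\rho\subset\mathrm{im}\,\rho^* .\tag{3.2}$$

Since $\ker\rho=(\mathrm{im}\,\rho^*)^\perp$, this says that $\mathrm{im}\,\rho^*$ is coisotropic. The Poincaré theories of [3,4,8] are minimal.

Each $so(V_a)$ is an ideal of $\mathfrak a$, because it is an ideal of the semisimple ideal $\mathrm{im}\,K$. By (2.3), $\mathfrak s_a=\rho^*so(V_a)$ is an ideal of $\mathfrak h$. The map $\rho$ identifies it with $so(V_a)$, carrying the non-degenerate inner product $\nu_a^{-1}\,x\cdot *_ay$. Therefore

$$\mathfrak h=\mathfrak h_0\oplus\mathfrak s_1\oplus\dots\oplus\mathfrak s_k$$

is an orthogonal sum of ideals. The algebra $\mathfrak a_0=\rho(\mathfrak h_0)$ commutes with every $so(V_a)$, so it lies in $so(V_0)$.

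Within $\mathfrak h_0$, the ideals $\ker\rho$ and $\rho^*so(V_0)$ are orthogonal complements. The second is isotropic by (3.1), and it contains the first by (3.2). They therefore coincide. Choose an isotropic complement with basis $T_r$, and let $Z^r$ be the dual basis of $\ker\rho$. Invariance gives

$$[T_r,T_s]=f_{rs}{}^tT_t+H_{rst}Z^t,\qquad[T_r,Z^s]=-f_{rt}{}^sZ^t,\qquad[Z^r,Z^s]=0,\tag{3.3}$$

where $f_{rs}{}^t$ are the structure constants of $\mathfrak a_0$ and $H$ is totally antisymmetric.

This is a $T^*$-extension [12]. Its Jacobi identity says that $H$ is a closed three-form on $\mathfrak a_0$, and changes of isotropic complement add arbitrary exact forms to $H$. Each cohomology class of a compact Lie algebra has a unique invariant representative [17]. We may thus take $H$ to be a sum of multiples of the structure constants of the simple ideals, plus any three-form on the centre. Conversely, all these data satisfy (2.5) and (3.2). We have proved:

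**Result I.** *The minimal Poincaré theories are given by a constant $\lambda$, a splitting and masses $\nu_a$ as in (3.1), an arbitrary subalgebra $\mathfrak a_0\subset so(V_0)$, and an invariant three-form $H$ on $\mathfrak a_0$.*

Let $A^r$, $C_r$ and $B_a$ be the gauge fields of $T_r$, $Z^r$ and $\mathfrak s_a$. Up to a surface term, the CS action is

$$\begin{aligned}I=\int\Big[\,&2(e,F(\omega))+\lambda\big(\omega,d\omega+\tfrac13[\omega,\omega]\big)+\langle\psi,\mathcal D\psi\rangle+2C_rF^r(A)\\&+\tfrac13H_{rst}A^rA^sA^t+\sum_a\frac1{\nu_a}(*_aB_a)\cdot\big(dB_a+\tfrac13[B_a,B_a]\big)\Big],\end{aligned}\tag{3.4}$$

where $\mathcal D=d+\omega+A+\sum_aB_a$. Under supersymmetry $\delta\psi=\mathcal D\zeta$, and the bosonic connection varies by $[\psi,\zeta]$, computed from (2.4).

The $(p,q)$ theories have $k=0$ and $\mathfrak a_0=so(p)\oplus so(q)$. The additional CS terms for $A$ allowed in [3] are converted into the $H$ term by shifting $C$ by a multiple of $A$.

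## 4. Poincaré limits of adS supergravity

We call a Poincaré theory a *limit* if its brackets and inner product are the limits of those of a sequence of adS theories on the same vector space, with $m\to0$. The action and gauge transformations then converge. The adS theories need not be minimal, and any $m$-dependent mixing of the scalar generators is allowed.

### 4.1 The adS theories

An *adS tensor* on a Euclidean space $W$ is a symmetric operator $R$ on $so(W)$ such that $R-1$ is a four-form and $R$ commutes with the adjoint action of its image $\mathfrak r$. The operators $R_\pm$ in (2.6) are of this kind.

The algebra $\mathfrak r$ acts irreducibly on $W$. Indeed, if non-zero vectors $v,w$ lay in orthogonal invariant subspaces, then $v\wedge w\perp\mathfrak r$, contradicting

$$(v\wedge w)\cdot R(v\wedge w)=|v\wedge w|^2.\tag{4.1}$$

For $W\ne0$ the associated superalgebra $sl(2,\mathbb R)\oplus\mathfrak r\oplus(S\otimes W)$ is therefore simple. The simple superalgebras of this form with compact $\mathfrak r$ are known [6], and they make up the first three columns of the following table.

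| superalgebra | $W$ | $\mathfrak r$ | eigenvalues of $R$ | levels |
|---|---|---|---|---|
| $osp(p\vert2)$, $p\neq4$ | $\mathbb R^p$ | $so(p)$ | $1$ | $1$ ($2$ if $p=3$) |
| $su(1,1\vert\ell)$, $\ell\ge3$ | $\mathbb C^\ell$ | $su(\ell)\oplus u(1)$ | $2,\ 2-\ell$ | $1/2$ |
| $osp(4^*\vert2\ell)$, $\ell\ge2$ | $\mathbb H^\ell$ | $sp(\ell)\oplus sp(1)$ | $4,\ -2\ell$ | $1/4,\ -1/2$ |
| $G(3)$ | $\mathbb R^7$ | $g_2$ | $3/2$ | $2/3$ |
| $F(4)$ | $\mathbb R^8$ | $spin(7)$ | $4/3$ | $3/4$ |
| $D(2,1;\alpha)$ | $\mathbb R^4$ | $su(2)\oplus su(2)$ | $1\pm\chi$ | $1/(1\pm\chi)$ |
| $psu(1,1\vert2)$ | $\mathbb R^4$ | $su(2)$ | $2$ | $1/2$ |

The eigenvalues follow from (4.1), since $R$ is a constant on each simple ideal and on the centre. For $g_2$ and $spin(7)$ it suffices to use $\mathrm{tr}\,R=\dim so(W)$. For the second and third rows, take $v,w$ orthonormal and let $c^2=\sum_i g(J_iv,w)^2$, summed over the one or three complex structures. The squared projections of $v\wedge w$ on $u(\ell)$, $u(1)$, $sp(\ell)$ and $sp(1)$ are respectively

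$$\frac{1+c^2}{2},\qquad \frac{c^2}{\ell},\qquad \frac{1+c^2}{4},\qquad \frac{c^2}{2\ell}.$$

The last two rows together are the family $R=1+\chi\,*$ with $\chi\in\mathbb R$. This is the only unbounded family in a fixed dimension.

Let $\beta(Rx,Ry)=x\cdot Ry$ be the inner product induced on $\mathfrak r$. The level of a simple ideal, shown in the last column, is $\frac12\beta(x,x)$ for $x$ the coroot of a long root.

### 4.2 The criterion

Call an $\mathfrak a$-invariant four-plane $W\subset V$ *special* if it is a block, or if $\mathfrak a\cap so(W)$ is an $so(3)$ acting as $\mathbf3+\mathbf1$. In both cases the ideal $\mathfrak a\cap so(W)$ has trivial centraliser in $so(W)$. The complementary ideal of $\mathfrak a$ therefore acts only on $W^\perp$. We write $\mathfrak a^\perp$ for the Euclidean complement of $\mathfrak a$ in $so(V)$.

**Result II.** *A minimal Poincaré theory is a limit, for some choice of $\lambda$ and $H$, if and only if there are an $\mathfrak a$-invariant orthogonal splitting $V=V_+\oplus V_-$ and $\mathfrak a$-invariant operators $R_\pm$ on $so(V_\pm)$ such that:*

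*(a) on each side, either $R_\pm$ is an adS tensor, or $V_\pm$ is special and $R_\pm=0$;*

*(b) every block is one of the two sides, and $R_\pm=0$ on it;*

*(c) $x\cdot(R_+-R_-)x=0$ for all $x\in\mathfrak a^\perp$.*

*When these conditions hold, the theory with $\lambda=H=0$ is a limit.*

Before proving this we solve condition (c). Let $R$ be any symmetric operator on $so(V)$ that commutes with the adjoint action of its image $\mathfrak r$, and define $\beta$ as above. The $\beta$-complement of $\mathfrak a\cap\mathfrak r$ in $\mathfrak r$ is $\mathfrak l=R\mathfrak a^\perp$. Hence $x\cdot Rx$ vanishes on $\mathfrak a^\perp$ exactly when $\mathfrak l$ is isotropic, that is, when $\mathfrak l\subset\mathfrak a\cap\mathfrak r$.

Suppose this holds. By invariance of $\beta$, $\mathfrak l$ is an ideal of the compact algebra $\mathfrak a\cap\mathfrak r$. Let $\mathfrak b$ be a complementary ideal. Then $\beta$ is non-degenerate on $\mathfrak b$, and the $\beta$-complement $\mathfrak d$ of $\mathfrak b$ contains $\mathfrak l$, with $\mathfrak d/\mathfrak l\cong\mathfrak l^*$. Since $\mathfrak b$ acts trivially on $\mathfrak l$ and $\mathfrak l^*$, complete reducibility gives $[\mathfrak b,\mathfrak d]=0$. Thus $\mathfrak b$ and $\mathfrak d$ are ideals of $\mathfrak r$.

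Diagonalising $\beta$ with respect to the Euclidean product splits $\mathfrak d$ into ideals $\mathfrak l_1$ and $\mathfrak l_2$, on which $\beta$ is positive and negative respectively. The subalgebra $\mathfrak l$ is isotropic and has half the dimension of $\mathfrak d$, so it projects isomorphically onto each. Therefore

$$\mathfrak r=\mathfrak b\oplus\mathfrak l_1\oplus\mathfrak l_2,\qquad\mathfrak a\cap\mathfrak r=\mathfrak b\oplus\{x+\theta x:x\in\mathfrak l_1\},\tag{4.2}$$

where the three ideals are $\beta$-orthogonal and $\theta:\mathfrak l_1\to\mathfrak l_2$ is an isomorphism reversing the sign of $\beta$. We say that $\mathfrak l_1$ and $\mathfrak l_2$ are *locked*. Conversely, (4.2) makes $\mathfrak l$ the graph of $\theta$, which is isotropic.

For $R=*$ on a four-plane, (4.2) allows only $so(4)$ and a diagonal $so(3)$. The latter acts as $\mathbf 3+\mathbf 1$.

### 4.3 Construction of the limit

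Assume (a)–(c) and set $\lambda=0$. A special side with $R_\pm=0$ splits off from the rest, so we can treat it separately and take the direct sum of the resulting algebras $\mathfrak h$.

On such a side take $\mathfrak h=so(4)$ and $\rho=1$, with inner product $x\cdot K^{-1}y$, where

$$K=c+u\,*,\qquad c=\pm2m,\qquad K^{-1}=\frac{u*-\,c}{u^2-c^2}.$$

This satisfies (2.6). If $u=\nu_a$ is held fixed, the limit $m\to0$ is a block.

For the $\mathbf3+\mathbf1$ case put $u=m^{1/3}$. Let $T_i$ be an orthonormal basis of $so(3)$, and set $Z_i=u*T_i$. Then $[T_i,Z_j]=f_{ij}{}^kZ_k$, while $[Z_i,Z_j]=u^2f_{ij}{}^kT_k$ and $\rho(Z_i)$ tend to zero. The inner products are

$$\langle T_i,T_j\rangle=\frac{-c\,\delta_{ij}}{u^2-c^2},\qquad\langle T_i,Z_j\rangle=\frac{u^2\delta_{ij}}{u^2-c^2},\qquad\langle Z_i,Z_j\rangle=\frac{-cu^2\delta_{ij}}{u^2-c^2}.$$

They tend to $0$, $\delta_{ij}$ and $0$. The limit is (3.3) with $H=0$.

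Now suppose these sides have been removed. Put $K=2m(R_+-R_-)$ and $\mathfrak n=\mathfrak a+\mathrm{im}(R_+-R_-)$. This is a Lie algebra whose adjoint action commutes with $K$. We use a quotient construction familiar from the theory of Manin pairs [18]. On the vector space $\mathfrak a\oplus\mathfrak n$ define

$$\begin{aligned}{}[(a,x),(b,y)]&=\big([a,b],\,[a,y]+[x,b]+K[x,y]\big),\\\langle(a,x),(b,y)\rangle&=a\cdot y+b\cdot x+x\cdot Ky,\\\rho(a,x)&=a+Kx.\end{aligned}\tag{4.3}$$

To verify the Jacobi identity, first allow $a,b\in\mathfrak n$. The eigenspaces $\mathfrak n_\sigma$ of $K$ are ideals. On each of them (4.3) is the bracket of $\mathfrak n_\sigma\otimes\mathbb R[z]/(z^2-\sigma z)$, with $(a,x)=a+xz$. The inner product is the coefficient of $z$ in the Euclidean product, so it is invariant. The map $\rho$ is the homomorphism $z\mapsto\sigma$. The restriction $a\in\mathfrak a$ then defines a subalgebra.

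By (c) we have $K\mathfrak a^\perp\subset\mathfrak a$. The radical of the inner product is therefore

$$\{(-Kx,x):x\in\mathfrak n\cap\mathfrak a^\perp\}.$$

It is an ideal annihilated by $\rho$. Let $\mathfrak h_m$ be the quotient. For $y\in\mathfrak n$ we have $\rho^*y=(0,y)$, so $\rho\rho^*=K$. Thus $\mathfrak h_m$ defines an adS theory.

Every class has a unique representative in $\mathfrak a\oplus\mathfrak a$. In this description the structure constants, the inner product and $\rho$ are polynomials in $m$. At $m=0$ they reduce to (3.3) with $H=0$. This proves sufficiency.

### 4.4 Necessity

Consider a sequence of adS theories, labelled by $j$, converging to a minimal Poincaré theory. We pass to subsequences freely. After changes of basis of $V$ that tend to the identity, $g$ and $V_\pm$ are independent of $j$. The algebra $\mathfrak a$ then preserves $V_\pm$. Write (2.6) as $K_j=K_j^++K_j^-$.

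By the table, each side behaves in one of two ways. Either $R_{\pm,j}$ converges to an $\mathfrak a$-invariant adS tensor $R_\pm$, or the side is four-dimensional and $|\chi_j|\to\infty$. In the second case we call the side *steep*; then $K_j^\pm/\|K_j^\pm\|\to*$ for a suitable orientation. The operator $K=\lim K_j$ can be non-zero only on steep sides, so every block is a steep side.

We need the following fact.

*Let $\mathfrak m\subset so(V)$ be a subspace, and suppose that $\rho_j^*\mathfrak m\subset E_j$, where the subspaces $E_j\subset\mathfrak h$ converge to a non-degenerate subspace $E$ in which $\rho^*\mathfrak m$ is coisotropic. Then any limit of multiples of the quadratic forms $x\cdot K_jx$ on $\mathfrak m$ vanishes on $\mathfrak m\cap\mathfrak a^\perp$.* $\qquad(\dagger)$

To prove it, choose an isotropic complement $L$ of $\rho^*\mathfrak m$ in $E$. Nearby non-degenerate forms are isometric by maps near the identity, so there are isotropic subspaces $L_j\subset E_j$ converging to $L$. Let $\mathfrak m'$ be a complement in $\mathfrak m$ of $\mathfrak m\cap\ker\rho^*=\mathfrak m\cap\mathfrak a^\perp$. For large $j$ we have $E_j=\rho_j^*\mathfrak m'\oplus L_j$, with uniformly bounded projections.

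If $x\in\mathfrak m\cap\mathfrak a^\perp$ then $\rho_j^*x\to0$. There are therefore $y_j\in\mathfrak m'$, tending to zero, with $\rho_j^*(x-y_j)\in L_j$. By (2.3),

$$(x-y_j)\cdot K_j(x-y_j)=0.$$

This equation is exact, so it survives any rescaling of $K_j$, and $(\dagger)$ follows.

By minimality, $(\dagger)$ applies with $\mathfrak m=so(V)$ and $E_j=\mathfrak h$. There are three cases.

**No side is steep.** Then $K_j/2m_j\to R_+-R_-$, and $(\dagger)$ gives (c).

**Both sides are steep, and $\|K_j^-\|/\|K_j^+\|\to t$ with $0<t<\infty$.** Apply $(\dagger)$ and (4.2) to $*_++t\,*_-$. They show that $\mathfrak a$ is obtained from $su(2)^4$ by locking disjoint pairs of factors.

Suppose no pair joins the two sides. Then $\mathfrak a=\mathfrak a_+\oplus\mathfrak a_-$, with each summand equal to $so(4)$ or a diagonal $so(3)$. Conditions (a)–(c) hold with $R_\pm=0$ on a special side and $R_\pm=1$ otherwise.

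Suppose instead that one pair joins the two sides. Then every locked pair does, and neither side is a block. The choice $R_+=R_-=1$ satisfies (4.2), and hence (c).

**The remaining case.** After interchanging the labels if necessary, $V_+$ is steep and $\|K_j^-\|/\|K_j^+\|\to0$. Apply $(\dagger)$ and (4.2) to $*_+$. They show that $\mathfrak a_+=\mathfrak a\cap so(V_+)$ is $so(4)$ or a diagonal $so(3)$. Hence $\mathfrak a=\mathfrak a_+\oplus\mathfrak a_-$ with $\mathfrak a_-\subset so(V_-)$. Since $\mathfrak a_+$ is semisimple, Result I gives a corresponding orthogonal splitting into ideals, $\mathfrak h=\mathfrak h_+\oplus\mathfrak h_-$.

We must still examine $V_-$ on its own, smaller, scale. Choose $t_i\in\mathfrak h_+$ whose images form an orthonormal basis of $\mathfrak a_+$, and put

$$\Delta_j=\sum_i(\mathrm{ad}_j\,t_i)^2 .$$

The limit of $\Delta_j$ is zero on $\mathfrak h_-$. It is invertible on $\mathfrak h_+$, where its eigenvalues are those of the adjoint Casimir of $\mathfrak a_+$. The spectral subspace $E_j$ belonging to the eigenvalues of $\Delta_j$ near zero therefore converges to $\mathfrak h_-$. By (2.3),

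$$\Delta_j\rho_j^*=\rho_j^*\sum_i(\mathrm{ad}\,\rho_jt_i)^2 .$$

The last sum preserves $so(V_-)$ and tends to zero there. Hence $\rho_j^*so(V_-)\subset E_j$, and $(\dagger)$ applies with $\mathfrak m=so(V_-)$.

If $V_-$ is not steep, it follows that $x\cdot R_-x=0$ on $so(V_-)\cap\mathfrak a^\perp$. If $V_-$ is steep, it follows that $\mathfrak a_-$ is $so(4)$ or a diagonal $so(3)$. On each steep side choose $R_\pm=0$ if the side is special and $R_\pm=1$ otherwise. Conditions (a)–(c) then hold, and Result II is proved.

### 4.5 Consequences

A limit has at most two blocks, and if it has two then $N=8$. Moreover, $\mathfrak a$ acts irreducibly on any side that carries an adS tensor. Otherwise some non-zero $v\wedge w$ on that side would lie in $\mathfrak a^\perp$, and (4.1) would contradict (c).

Apply this to the theories without blocks that have $\mathfrak a=so(p_1)\oplus so(p_2)\oplus\cdots$, with $N=\sum p_i$. Each non-zero side must be a single part of the partition, or a pair of parts $(3,1)$. All such choices satisfy (a)–(c). Thus *the theory labelled by a partition is a limit, for some $\lambda$ and $H$, if and only if the partition is $(p,q)$, $(3,1,q)$ or $(3,1,3,1)$*, where $q$ may be zero.

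In general, (4.2) and the table give all solutions of (c). No two ideals in one row can be locked. A simple ideal on one side can be locked to an isomorphic ideal on the other exactly when their levels agree.

The limits of [3] use two orthosymplectic factors with no locking, and those of [8] use two equal factors with complete locking. Any two rows may be combined, however, and locking may be partial or twisted. For example, the following gaugings are limits:

- $sp(\ell)\oplus sp(\ell')\oplus sp(1)$ acting on $\mathbb H^{\ell}\oplus\mathbb H^{\ell'}$, for any $\ell,\ell'\ge2$;
- $so(8)$ acting on $\mathbf8_v+\mathbf8_s$, an $N=16$ theory in which $\theta$ is triality.

## 5. Killing spinors

From now on $A$ denotes the full $\mathfrak a$-valued connection, including the $B_a$. In every theory (3.4), a Killing spinor is a commuting section $\kappa$ of $S\otimes V$ with $\mathcal D\kappa=0$.

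Let $J\in sl(2,\mathbb R)$, with $J^2=-1$ and $\epsilon(s,Js)\geq0$, generate positive spatial rotations. We measure masses by deficit angles. In a static multi-particle spacetime, the holonomy of $\mathcal D$ around the $l$-th particle is $\sigma_l\,e^{M_lJ/2}\otimes h_l$. Here $h_l$ is the gauge holonomy and $\sigma_l=\pm1$ specifies the spin structure.

Use $J$ to identify $S$ with $\mathbb C$. Since $\mathcal D$ is flat, the Killing spinors correspond to the solutions $u\in V\otimes\mathbb C$ of

$$h_lu=\sigma_l\,e^{-iM_l/2}u\qquad\text{for all }l.\tag{5.1}$$

This extends the holonomy condition of [3] to all the theories of Result I.

Consider one particle with $\sigma=1$ and $0<M<2\pi$, and let $Q_i\in[0,\pi]$ be the rotation angles of its gauge holonomy. There are two real Killing spinors for each $i$ with $M=2Q_i$. In particular, every theory with $\mathfrak a\ne0$ has supersymmetric cones of every such mass. We show next that, for a smooth source obeying an energy condition, only the largest angle can match.

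## 6. A mass bound

Let $\Sigma$ be a smooth spacelike surface diffeomorphic to the plane, with polar coordinates $(r,\varphi)$. Its extrinsic curvature is unrestricted. In an orthonormal frame adapted to $\Sigma$, we assume that the Einstein tensor and the curvature $F$ of $A$ satisfy

$$G_{00}\ge\big(G_{01}^2+G_{02}^2+4\|F_{12}\|^2\big)^{1/2},\tag{6.1}$$

where $\|\cdot\|$ is the operator norm on $V$.

This holds for the general $(2,0)$ sigma model of [3]. Its field equations give $G_{mn}=\frac12T_{mn}$ and $F_{12}=\frac14\Omega_{12}$, where $\Omega$ is the pulled-back Kähler form. For a unit vector $(a,b,c)$, the combination $2(aT_{01}+bT_{02}+c\,\Omega_{12})$ is a hermitian form in the complex vectors $\partial_0\phi,\partial_1\phi,\partial_2\phi$, with matrix

$$\begin{pmatrix}0&a&b\\a&0&ic\\b&-ic&0\end{pmatrix}.$$

The eigenvalues are $0$ and $\pm1$. The form is therefore at most $\sum_m|\partial_m\phi|^2=2T_{00}$, which proves (6.1) for this model.

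We also assume that the data are asymptotically conical, with deficit angle $M<2\pi$. Precisely, in a frame smooth on all of $\Sigma$, we require that $\omega_\varphi\to-MJ/4\pi$ and that $A_\varphi$ converge, both uniformly as $r\to\infty$. Let $Q_i\in[0,\pi]$ be the rotation angles of the limiting gauge holonomy.

**Result III.** *Under these assumptions,*

$$M\ \ge\ 2\int_\Sigma\|F_{12}\|\,d\Sigma\ \ge\ 2\max_iQ_i.\tag{6.2}$$

*If $M>0$, the solutions of $\mathcal D\kappa=0$ on $\Sigma$ form a space of real dimension $2d$, where $d$ is the number of angles $Q_i$ equal to $M/2$.*

To prove this, transport a frame from the origin along the ray $\varphi=0$ and then around the circles. In this frame write

$$[\mathcal D_\varphi,\mathcal D_r]=\mathcal P\otimes1+1\otimes\mathcal F .$$

The connection has no $\varphi$ component, and its $r$ component is the integral of this curvature from $0$ to $\varphi$. The Lorentz and gauge holonomies $\Lambda(r)$ and $h(r)$ of the circle of radius $r$ therefore obey

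$$\Lambda^{-1}\Lambda'=Y\equiv\oint\mathcal P\,d\varphi,\qquad h^{-1}h'=\oint\mathcal F\,d\varphi,\qquad\Lambda(0)=1,\quad h(0)=1.\tag{6.3}$$

The future cone $\mathcal C\subset sl(2,\mathbb R)$ consists of the $X$ with $\epsilon(s,Xs)\ge0$ for all $s$. On it put $|X|=\sqrt{\det X}$. The reversed Schwarz and triangle inequalities read

$$-(X,X')\ge|X||X'|,\qquad |X+X'|\ge|X|+|X'|.$$

In 2+1 dimensions $\mathcal P$ is the vector $\frac12G_{0a}$ multiplied by the area density. Thus (6.1) says that $\mathcal P\in\mathcal C$ and $|\mathcal P|\ge\|\mathcal F\|$. In particular $Y\in\mathcal C$.

We first locate $\Lambda(r)$ in the universal covering group. Let it act on the angle $x\in\mathbb R$ of rays in $S$, with the lift fixed by continuity in $r$. Since $\epsilon(\Lambda s,\Lambda's)=\epsilon(s,Ys)\ge0$, the angle $\Lambda(r)x$ is non-decreasing in $r$. For large $r$, $\Lambda(r)$ is conjugate to a map converging to $x\mapsto x+M/2$, and $M/2<\pi$. All the lifted maps commute with $x\mapsto x+\pi$. It follows that $M\ge0$ and that

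$$x\le\Lambda(r)x<x+\pi\qquad\text{for all }x,r.\tag{6.4}$$

By (6.4), the traceless part $\Lambda_0$ of $\Lambda$ lies in $\mathcal C$, and $-1$ is not an eigenvalue of $\Lambda$. We may therefore write

$$\tfrac12\mathrm{tr}\,\Lambda=\cos\tau,\qquad|\Lambda_0|=\sin\tau,\qquad0\le\tau<\pi,$$

with $\tau(\infty)=M/2$. The next step is the estimate of [16]:

$$(\cos\tau)'=(\Lambda_0,Y)\le-|Y|\sin\tau.\tag{6.5}$$

It shows that $\tau$ is non-decreasing and that $\tau'\ge|Y|$ wherever $\tau>0$. If $\tau(r)=0$, then $\Lambda(r)$ fixes a ray. By monotonicity that ray is fixed at all smaller radii, so $|Y|=0$ there. Hence

$$\frac M2\ge\int|Y|\,dr\ge\iint|\mathcal P|\,dr\,d\varphi\ge\iint\|\mathcal F\|\,dr\,d\varphi.\tag{6.6}$$

For a unit vector $v\in V$, (6.3) shows that the curve $h(r)v$ on the unit sphere has speed at most $\oint\|\mathcal F\|d\varphi$. Thus $h(r)$ converges, and the angle between $v$ and $h(\infty)v$ is at most the last integral in (6.6). The rotation angles of $h(\infty)$ are the $Q_i$, so (6.2) follows.

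We now count the Killing spinors for $M>0$. Any such spinor is fixed by $\Lambda(r)\otimes h(r)$ for every $r$. The eigenvalues of this matrix converge to $e^{i(\pm M/2\pm Q_i)}$, together with $e^{\pm iM/2}$ if $N$ is odd. Exactly $2d$ of these limits equal one, so there are at most $2d$ Killing spinors.

Conversely, suppose that $h(\infty)=e^{M\Gamma/2}$ on a plane $\Pi\subset V$, where $\Gamma$ is a quarter-turn of $\Pi$. Then all the inequalities above are equalities.

Equality in (6.5) makes $Y$ a multiple of $J_0=\Lambda_0/\sin\tau$ wherever $\tau>0$. Equation (6.3) then shows that $J_0$ is constant and $\Lambda=e^{\tau J_0}$. In particular $\Lambda=1$ at the last radius where $\tau=0$. Monotonicity gives $\Lambda=1$, and hence $\mathcal P=0$, at all smaller radii. Equality in the triangle inequality now gives

$$\mathcal P=|\mathcal P|J_0,\qquad|\mathcal P|=\|\mathcal F\|$$

everywhere.

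For a unit vector $v\in\Pi$, the curve $h(r)v$ traces the unique minimising arc from $v$ to $h(\infty)v$, whose length is $M/2<\pi$. Its speed is $\tau'$, so $h(r)=e^{\tau\Gamma}$ on $\Pi$. By (6.3),

$$\oint g(\Gamma v,\mathcal Fv)\,d\varphi=\oint\|\mathcal F\|\,d\varphi ,$$

which forces $\mathcal Fv=\|\mathcal F\|\Gamma v$ at every point.

The curvature on $S\otimes\Pi$ is therefore $|\mathcal P|(J_0\otimes1+1\otimes\Gamma)$. The constant matrix in parentheses has a two-dimensional kernel. Its elements are annihilated by the connection in our frame and are fixed by $\Lambda(r)\otimes h(r)$. They thus define single-valued Killing spinors on $\Sigma$. The $d$ mutually orthogonal planes $\Pi$ give $2d$ of them, and Result III is proved.

For the sigma model of [3], (6.2) and Stokes' theorem give

$$M\ge2\Big|\oint_\infty A\Big|$$

for all smooth asymptotically conical solutions on the plane, static or not. This does not conflict with the equality found in [3]. The boundary condition imposed there on the Witten spinor can be met only when the holonomies already match.

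## 7. Comments

We have classified the minimal CS Poincaré supergravities and determined which of their gaugings descend from adS theories. The two lists differ greatly. Any algebra of rotations of the supercharges can be gauged at zero cosmological constant. A limit must instead be assembled from at most two pieces, each either special or taken from the table of section 4. This explains why the $(p,q)$ theories are singled out among the partitions of $N$, and identifies the exceptions.

Conditions (i) and (ii) exclude additional vector or higher-spin generators, as well as supersymmetry algebras without positive $g$, such as the twisted one of [19]. Result II determines the possible gauge algebras and block masses, but not every non-zero pair $(\lambda,H)$ that a limit can have. We have verified the energy condition (6.1) for the $(2,0)$ sigma model; for other sources it is a hypothesis. Matter couplings and off-shell formulations of the general theory (3.4) remain to be constructed.
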